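\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\OS}{\Omega\setminus\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}

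\title[A Short Proof for the Navier-Stokes/Mullins-Sekerka System]
{A Short Proof of Well-Posedness and Stability of Spheres for the Two-Phase Navier-Stokes/Mullins-Sekerka System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abels and Wilke showed that the two-phase Navier-Stokes/Mullins-Sekerka system has unique local strong solutions, that spheres are stable, and that solutions starting near a sphere converge exponentially to a sphere at rest. We give a shorter proof of these results in the same function spaces. A divergence-preserving change of variables turns the system into one quasilinear equation in a linear space, which is solved by a single contraction. Convergence follows by iterating the resulting time map.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n=2,3$, be a bounded domain with $C^4$-boundary that contains two viscous incompressible fluids of density one. At time $t$ one fluid occupies $\Omega^+(t)\Subset\Omega$, and the interface $\Gamma(t)=\partial\Omega^+(t)$ separates it from the other fluid in $\Omega^-(t)$. The unknowns are the interface, the velocity $v$, the pressure $\pi$ and a chemical potential $\varphi$. The viscosity $\mu$ equals a constant $\mu^\pm>0$ in $\Omega^\pm(t)$, and the stress is $\mathsf T=2\mu Dv-\pi I$ with $Dv=\sym\nabla v$.

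We write $\nu_\Gamma$ for the outer normal of $\Omega^+(t)$, $V_\Gamma$ for the normal velocity, and $H=-\Div_\Gamma\nu_\Gamma$ for the mean curvature. The jump $\Jump{\cdot}$ is the outer trace minus the inner trace. Given a surface tension $\sigma>0$ and a mobility $m>0$, the equations are
\begin{alignat}{2}
\partial_tv+v\cdot\nabla v-\Div\mathsf T=0,\quad \Div v&=0&\quad&\text{in }\Omega^\pm(t),\label{eq:1}\\
\Jump{v}=0,\quad -\Jump{\mathsf T}\nu_\Gamma&=\sigma H\nu_\Gamma&&\text{on }\Gamma(t),\label{eq:2}\\
\Delta\varphi&=0&&\text{in }\Omega^\pm(t),\label{eq:3}\\
\Jump{\varphi}=0,\quad \varphi&=\sigma H&&\text{on }\Gamma(t),\label{eq:4}\\
V_\Gamma-v\cdot\nu_\Gamma+m\Jump{\nabla\varphi}\cdot\nu_\Gamma&=0&&\text{on }\Gamma(t),\label{eq:5}\\
v=0,\quad \nu_\Omega\cdot\nabla\varphi&=0&&\text{on }\partial\Omega,\label{eq:6}\\
v(0)=v_0,\quad\Gamma(0)&=\Gamma_0.&&\label{eq:7}
\end{alignat}

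Setting $m=0$ gives the two-phase Navier-Stokes equations with surface tension, see K\"ohne, Pr\"uss and Wilke~\cite{KPW}. Discarding the flow gives the Mullins-Sekerka problem, for which Escher and Simonett~\cite{ES} proved the stability of spheres. The coupled system is a sharp interface counterpart of model H of Hohenberg and Halperin~\cite{HH}, and Abels and R\"oger~\cite{AR} constructed global weak solutions for it.

Strong solutions are due to Abels and Wilke. They proved local well-posedness \cite[Theorem 4.1]{AW} and stability of spheres with exponential convergence \cite[Theorem 5.2]{AW}. For the first result they solve the nonlinear flow problem for a prescribed interface, and then solve an equation for the interface that is nonlocal in time. For the second they parametrize a nonlinear phase manifold, split the solution between two coupled systems, and treat a normal form in exponentially weighted spaces. The first scheme was carried over to a coupling with mean curvature flow by Abels and Moser~\cite{AM}. The second was carried over to interfaces with boundary contact by Rauchecker and Wilke~\cite{RW}. The underlying abstract result is the generalized principle of linearized stability of Pr\"uss, Simonett and Zacher~\cite{PSZ}; see Matioc and Walker~\cite{MW} for a recent version.

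Our aim is to prove both theorems without these constructions. They appear below as Theorems~\ref{thm:local} and~\ref{thm:stab}. The strategy has three parts.

First, we flatten the interface with a smoothing extension of its height function and pull back the velocity by the Piola transform. In the spaces of \cite{AW} the extension has enough regularity for this. The new velocity is solenoidal, so the phase space is linear and there is nothing to split off. In the weak form of the momentum balance the pressure disappears, and surface tension becomes a volume force.

Second, the transformed system is quasilinear, and its coefficients are Lipschitz functions of the solution in a norm that is weaker than the solution norm by a power of the time. One contraction then covers both large velocities for short times and small data for a fixed time.

Third, the derivative of the time map at a sphere is compact and strictly decreases the linearized energy modulo the tangent space of the spheres. Hence a power of the time map halves the distance to a suitably chosen sphere, and convergence follows from a geometric series.

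These devices have a history. Divergence-preserving transformations for moving domains go back to Inoue and Wakimoto~\cite{IW}, and Beale~\cite{Be} combined one with a smoothing extension to study surface waves. The volume form of the capillary force is used in \cite{AR}. The contraction follows the pattern of Cl\'ement and Li~\cite{CL}. Our Stokes estimate uses half a time derivative, in the tradition of Lions; compare Dier and Zacher~\cite{DZ}. Correcting the equilibrium at each step of an iteration is familiar from Allard and Almgren~\cite{AA}, and maps near manifolds of fixed points are studied by Aulbach~\cite{Au}. The linearized energy also appears in \cite{AW}. What we contribute is the combination, and the check that it works at the regularity of \cite{AW}.

No result of \cite{AW} is used. Besides standard facts on Sobolev spaces and curvature, we quote elliptic regularity for the Laplacian and for the one-phase Stokes system. We also quote maximal regularity for the linear Mullins-Sekerka operator without flow (Lemma~\ref{lem:MS}), which \cite{AW} likewise takes from the literature.

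Section~\ref{sec:prelim} introduces the spaces and the change of variables, and Section~\ref{sec:ref} treats the transformed system and its linearization. Well-posedness is proved in Section~\ref{sec:local} and stability in Section~\ref{sec:stab}. The appendix contains the estimate for the Stokes system.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Function Spaces}

Throughout, $3<p\le 2(n+2)/n$. We fix a smooth domain $\Omega^+\Subset\Omega$ with boundary $\Sigma$ and outer normal $\nu$, and put $\Omega^-=\Omega\setminus\overline{\Omega^+}$. In the reference domain, $\mu=\mu^\pm$ on $\Omega^\pm$. The inner product and norm of $L_2(\Omega)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $(\nabla u)_{ij}=\partial_ju_i$. We use the same symbols for spaces of scalars, vectors and matrices. The space $H^{-1}(\OS)$ is the dual of $H^1_0(\OS)$. Let
\begin{gather*}
X_0=W^{1-1/p}_p(\Sigma),\qquad X_1=W^{4-1/p}_p(\Sigma),\\
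X_*=W^{3-1/p}_p(\Sigma),\qquad X_\gamma=W^{4-4/p}_p(\Sigma)=(X_0,X_1)_{1-1/p,p},\\
\cV=\{u\in H^1_0(\Omega):\Div u=0\},\qquad \cX=\cV\times X_\gamma .
\end{gather*}
For $p=4$ the space $X_\gamma$ is understood as $B^3_{4,4}(\Sigma)$. Since $p>3$, we have $X_\gamma\hookrightarrow X_*\hookrightarrow C^2(\Sigma)$. By Korn's inequality the form $\fa(u,\psi)=(2\mu Du,\nabla\psi)$ is symmetric and coercive on $\cV$.

For $0<T\le1$, with the time interval $[0,T]$ understood, set
\begin{align*}
\HH_T&=W^1_p(X_0)\cap L_p(X_1),\\
\Y_T&=H^1(L_2(\Omega))\cap L_2(H^2(\OS))\cap C(H^1_0(\Omega)),\\
\Z_T&=H^1(H^{-1}(\OS))\cap L_2(H^1(\OS))\cap L_\infty(L_2(\Omega)),\\
\M_T&=H^1(L_p(\Omega))\cap C(W^2_p(\Omega)).
\end{align*}
The solution space $\E_T$ consists of all
\[
z=(u,h,\eta)\in\Y_T\times\HH_T\times L_p(W^2_p(\OS))
\]
with $\Div u=0$, $\Jump{\eta}=0$ and $\nu_\Omega\cdot\nabla\eta|_{\partial\Omega}=0$. The data space is
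\[
\F_T=L_2(L_2(\Omega))\times\Z_T\times L_p(X_0)\times L_p(L_p(\Omega))\times L_p(W^{2-1/p}_p(\Sigma)).
\]
Elements of these spaces extend to $[0,1]$ by reflection. \emph{We norm $\E_T$ and $\F_T$ by the infimum of the norms of all extensions to $[0,1]$.} Call an operator \emph{causal} if its output on any $[0,T]$ depends only on its input on $[0,T]$. With these norms, a bound for a causal linear operator at $T=1$ holds with the same constant for all $T\le 1$.

The coefficients of the transformed system will be measured in the weaker space $\W_T=L_2(C(\overline\Omega))\times\big(H^1(X_0)\cap C(X_*)\big)$, with norm
\[
\|(u,h)\|_{\W_T}=\|u\|_{L_2(0,T;L_\infty)}+\|\partial_th\|_{L_2(0,T;X_0)}+\sup_{0\le t\le T}\|h(t)\|_{X_*}.
\]
Continuing $u$ by $0$ and $h$ by $h(T)$ is a linear isometry $\W_T\to\W_1$. We regard $z\in\E_T$ as an element of $\W_T$ by dropping $\eta$.

The trace theorem gives $\HH_1\hookrightarrow C(X_\gamma)$. In each of $\Omega^\pm$ we have the Agmon and Gagliardo-Nirenberg inequalities
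\[
\|u\|_{L_\infty}^2\le C\|u\|_{H^1}\|u\|_{H^2},\qquad
\|u\|_{W^1_p}\le C\|u\|_{H^1}^{1-\vartheta}\|u\|_{H^2}^{\vartheta},\quad \vartheta=\tfrac n2-\tfrac np .
\]
The upper bound on $p$ says that $p\vartheta\le2$. Hence
\begin{equation}\label{eq:emb}
\Y_1\hookrightarrow L_4(C(\overline\Omega))\cap L_p(W^1_p(\Omega)),\qquad
\sup_{0\le t\le T}\|(u,h)(t)\|_{\cX}\le C\|z\|_{\E_T}.
\end{equation}

\begin{lemma}\label{lem:prod}
The space $\M_1$ is a Banach algebra. Multiplication is bounded as a map $\M_1\times\Y_1\to\Y_1$ and as a map $\M_1\times\Z_1\to\Z_1$. The gradient is bounded from $\Y_1$ to $\Z_1$.
\end{lemma}

\begin{proof}
Since $p>3\ge n$, the space $W^2_p(\Omega)$ is an algebra contained in $C^1(\overline\Omega)$. Moreover $L_p\cdot H^1\subset L_2$, and by duality $L_p\cdot L_2\subset H^{-1}$. Thus $W^2_p(\Omega)$ multiplies $H^k(\OS)$ for $k=-1,0,1,2$. It remains to consider the terms in which $\partial_t$ falls on the factor $B\in\M_1$, so that $\partial_tB\in L_2(L_p)$. For $u\in\Y_1\subset L_\infty(H^1)$ we get $(\partial_tB)u\in L_2(L_2)$. For $F\in\Z_1\subset L_\infty(L_2)$ we get $(\partial_tB)F\in L_2(H^{-1})$. For $B'\in\M_1$ we get $(\partial_tB)B'\in L_2(L_p)$. The last assertion follows from $\partial_t\nabla u=\nabla\partial_tu$.
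\end{proof}

\begin{lemma}\label{lem:weak}
Let $\alpha=\frac13-\frac1p>0$. There is $C_2$ such that for all $T\le1$ and $z\in\E_T$
\[
\|z\|_{\W_T}\le\|h(0)\|_{X_*}+C_2T^\alpha\|z\|_{\E_T}.
\]
\end{lemma}

\begin{proof}
Take any extension of $z$ to $[0,1]$. By H\"older's inequality and \eqref{eq:emb}, the two integral norms in $\W_T$ are at most $C(T^{1/4}+T^{1/2-1/p})\|z\|_{\E_1}$. Next, $\|h(t)-h(0)\|_{X_0}\le Ct^{1-1/p}\|z\|_{\E_1}$, and $X_*=(X_0,X_\gamma)_{\theta,p}$ with $\theta=2p/(3p-3)<1$. Since $(1-\theta)(1-1/p)=\alpha$, interpolation gives $\|h(t)-h(0)\|_{X_*}\le Ct^\alpha\|z\|_{\E_1}$. Now take the infimum over all extensions.
\end{proof}

\subsection{Coordinate Transformation and Curvature Operator}

Fix $a>0$ such that the $a$-neighborhood of $\Sigma$ is tubular and relatively compact in $\Omega$. For $\|h\|_{L_\infty}<a$ put $\Gamma_h=\{x+h(x)\nu(x):x\in\Sigma\}$, and let $\Gamma_0=\Gamma_{h_0}$.

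A \emph{strong solution} of \eqref{eq:1}--\eqref{eq:7} on $[0,T]$ is a solution with $\Gamma(t)=\Gamma_{h(t)}$ and $\int_\Omega\pi\,dx=0$ such that
\begin{gather*}
h\in W^1_p(0,T;X_0)\cap L_p(0,T;X_1),\qquad v\in H^1(0,T;L_2(\Omega))\cap C([0,T];\cV),\\
\int_0^T\Big(\|v\|^2_{H^2(\Omega\setminus\Gamma(t))}+\|\pi\|^2_{H^1(\Omega\setminus\Gamma(t))}+\|\varphi\|^p_{W^2_p(\Omega\setminus\Gamma(t))}\Big)\,dt<\infty .
\end{gather*}
Let $\Theta(t)$ be any family of diffeomorphisms of $\overline\Omega$ that map $\Sigma$ to $\Gamma(t)$, with $\Theta\in C(C^2)$ and $\partial_t\Theta\in L_2(L_\infty)$. For $\tilde v=v\circ\Theta$ the chain rule gives
\begin{equation}\label{eq:chain}
(\nabla v)\circ\Theta=\nabla\tilde v\,(\nabla\Theta)^{-1},\qquad
(\partial_tv)\circ\Theta=\partial_t\tilde v-\nabla\tilde v\,(\nabla\Theta)^{-1}\partial_t\Theta .
\end{equation}
So a solenoidal $v$ has the regularity above if and only if $\tilde v\in\Y_T$, and similarly for $\pi$ and $\varphi$. This applies to the Hanzawa transforms of \cite{AW}. Our solution class is therefore the one used there, and the $H^1$-norms of $v(t)$ and of its pull-back are equivalent.

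We choose $\Theta$ as follows. Let $E$ be harmonic extension from $\Sigma$ to $\Omega^+$, followed by Stein's extension to $\R^n$ and by multiplication with a function in $C_0^\infty(\Omega)$ that equals one near $\overline{\Omega^+}$. Then $E$ is bounded from $X_0$ to $W^1_p(\R^n)$ and from $X_*$ to $W^3_p(\R^n)$. Put
\begin{gather*}
\Theta=\mathrm{id}+E(h\nu),\qquad J=\det\nabla\Theta,\qquad G=(\nabla\Theta)^{-1},\\
M=J^{-1}\nabla\Theta,\qquad A=JGG^{\top}.
\end{gather*}
If $r>0$ is small and $\|h\|_{X_*}\le r$, then $\|h\|_{L_\infty}<a$ and $|\nabla\Theta-I|\le\frac12$. So $\Theta$ is a $C^2$-diffeomorphism of $\overline\Omega$ that is the identity near $\partial\Omega$ and maps $\Sigma$ onto $\Gamma_h$. By the Piola identity,
\begin{equation}\label{eq:piola}
v\circ\Theta=Mu\quad\text{implies}\quad\Div u=J\,(\Div v)\circ\Theta .
\end{equation}
Thus $u\mapsto(Mu)\circ\Theta^{-1}$ is an automorphism of $\cV$. It is bounded together with its inverse, uniformly for $\|h\|_{X_*}\le r$.

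The mean curvature $H_h(x)$ of $\Gamma_h$ at $x+h(x)\nu(x)$ has the form
\[
H_h=k_2(x,h,\nabla_\Sigma h):\nabla_\Sigma^2h+k_0(x,h,\nabla_\Sigma h)
\]
with smooth $k_2,k_0$, and its derivative at $h=0$ is $\cA=\Delta_\Sigma+|\nabla_\Sigma\nu|^2$; see \cite[Section 2.2]{PS}. Taylor's formula for $k_0$ gives
\begin{equation}\label{eq:curv}
H_h=H_0+P(h)h,\qquad P(0)=\cA .
\end{equation}
Here $H_0$ is the mean curvature of $\Sigma$, and $P(h)$ is a linear second order operator whose coefficients are smooth functions of $(x,h,\nabla_\Sigma h)$.

\begin{lemma}\label{lem:coeff}
If $r$ is small, then on the ball $\|(u,h)\|_{\W_1}\le r$ the quantities
\[
J,\,G,\,M,\,M^{-1},\,A\in\M_1,\qquad \partial_t\Theta\in L_2(L_\infty),\qquad
P(h)\in C\big(\mathcal L(X_1,W^{2-1/p}_p(\Sigma))\big)
\]
are Lipschitz continuous functions of $(u,h)\in\W_1$.
\end{lemma}

\begin{proof}
The maps $h\mapsto\nabla\Theta-I\in\M_1$ and $h\mapsto\partial_t\Theta\in L_2(W^1_p)\subset L_2(L_\infty)$ are linear and bounded. Products and inverses are Lipschitz near the identity of a Banach algebra, which settles $J,G,M,M^{-1}$ and $A$. Finally, $h$ and $\nabla_\Sigma h$ belong to $W^{2-1/p}_p(\Sigma)$, the trace space of $W^2_p(\Omega^+)$. This is an algebra on which composition with a smooth function is locally Lipschitz, by the chain rule in $W^2_p(\Omega^+)$ and $p>n$.
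\end{proof}

\section{The System on the Reference Domain}\label{sec:ref}

For $\sx\in\cX$ and $g=(f,F,g_1,g_2,g_3)\in\F_T$ we look for $z=(u,h,\eta)\in\E_T$ with $(u,h)(0)=\sx$ such that, for almost all $t$ and all $\psi\in\cV$,
\begin{align}
(\partial_tu,\psi)+\fa(u,\psi)-\int_{\Omega^+}\nabla\eta\cdot\psi\,dx&=(f,\psi)+(F,\nabla\psi),\label{eq:L1}\\
\partial_th-u\cdot\nu+m\Jump{\partial_\nu\eta}&=g_1\qquad\text{on }\Sigma,\label{eq:L2}\\
\Delta\eta&=g_2\qquad\text{in }\OS,\label{eq:L3}\\
\eta-\sigma\cA h&=g_3\qquad\text{on }\Sigma.\label{eq:L4}
\end{align}
This section solves the linear problem and then writes the full system as a perturbation of it.

\begin{proposition}\label{prop:lin}
There are $T_0\in(0,1]$ and $C_0$ such that for every $T\le T_0$ this problem has a unique solution $z=\cS(\sx,g)$, and $\|z\|_{\E_T}\le C_0(\|\sx\|_\cX+\|g\|_{\F_T})$.
\end{proposition}

We need a known fact about the Mullins-Sekerka problem alone. For $k\in W^{2-1/p}_p(\Sigma)$ let $\eta_k\in W^2_p(\OS)$ be harmonic in $\OS$, with trace $k$ on both sides of $\Sigma$ and zero normal derivative on $\partial\Omega$. Put $\Lambda k=-\Jump{\partial_\nu\eta_k}$ and $B=-m\sigma\Lambda\cA$.

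\begin{lemma}\label{lem:MS}
For $T\le1$, $g\in L_p(0,T;X_0)$ and $h_0\in X_\gamma$, the problem $\partial_th+Bh=g$, $h(0)=h_0$, has a unique solution $h\in\HH_T$, and it depends continuously on the data.
\end{lemma}

\begin{proof}
See \cite[Section 6.6]{PS}; we recall the reason. The operator $\Lambda$ is a sum of Dirichlet-to-Neumann maps, to which $\partial\Omega$ contributes only a smoothing term. It is therefore a classical pseudodifferential operator with principal symbol $2|\xi|$, see \cite[Section 7.11]{Ta}. By \cite{Se}, $B$ then differs from $2m\sigma(1-\Delta_\Sigma)^{3/2}$ by an operator of order two. Since $1-\Delta_\Sigma$ is sectorial of angle zero in $L_p(\Sigma)$, it follows that $-B$ generates an analytic semigroup in $L_p(\Sigma)$ with domain $W^3_p(\Sigma)$.

By the theorem of Da Prato and Grisvard~\cite{DG}, the generator of an analytic semigroup in a Banach space $Y$ has maximal $L_p$-regularity on bounded intervals in $(Y,D(B))_{\theta,p}$, $0<\theta<1$. For $3\theta=1-1/p$ this space is $X_0$, and by ellipticity the domain of $B$ in it is $X_1$.
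\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Omit the integral over $\Omega^+$ in \eqref{eq:L1}. The system is then triangular. Theorem~\ref{thm:stokes} determines $u$, and $u\cdot\nu\in L_p(X_0)$ by \eqref{eq:emb}. Let $\eta'\in L_p(W^2_p(\OS))$ solve $\Delta\eta'=g_2$ and $\eta'|_\Sigma=g_3$, with the Neumann condition on $\partial\Omega$. Then \eqref{eq:L2}--\eqref{eq:L4} are equivalent to
\[
\eta=\eta'+\eta_{\sigma\cA h},\qquad \partial_th+Bh=g_1+u\cdot\nu-m\Jump{\partial_\nu\eta'},
\]
and Lemma~\ref{lem:MS} determines $h$. The resulting solution operator is causal by uniqueness, so it is bounded uniformly in $T\le1$.

The omitted term is a datum $f=\chi_{\Omega^+}\nabla\eta$, and $\|f\|_{L_2(0,T;L_2)}\le CT^{1/2-1/p}\|z\|_{\E_T}$. For small $T$ a Neumann series restores it.
\end{proof}

We turn to the nonlinear system. Let $\overline H$ be the mean value of $H_0$ and put
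\[
b=(0,0,0,0,\sigma(H_0-\overline H))\in\F_1 .
\]
Note that $b=0$ if $\Sigma$ is a sphere. The new unknowns $u$ and $\eta$ are defined by
\begin{equation}\label{eq:new}
v\circ\Theta=Mu,\qquad\varphi\circ\Theta=\eta+\sigma\overline H .
\end{equation}
Given $\bar z=(\bar u,\bar h)\in\W_T$, form $\Theta,J,G,M,A$ from $\bar h$. For $z\in\E_T$ put
\[
\tilde v=Mu,\qquad \mathsf S=2\mu J\sym(\nabla\tilde v\,G)\,G^\top,\qquad
(\mathsf S:\nabla M)_k=\sum_{i,j}\mathsf S_{ij}\,\partial_jM_{ik},
\]
and define $\cR(\bar z)z=(f,F,g_1,g_2,g_3)$ by
\begin{align*}
f&=\partial_tu-JM^\top\big(\partial_t\tilde v+\nabla\tilde v\,G(M\bar u-\partial_t\Theta)\big)-\mathsf S:\nabla M,\\
F&=2\mu Du-M^\top\mathsf S,\\
g_1&=(1-J\,\nu\cdot G\nu)\,\partial_th+m\Jump{(I-A)\nabla\eta}\cdot\nu,\\
g_2&=\Div\big((I-A)\nabla\eta\big),\\
g_3&=\sigma\big(P(\bar h)-\cA\big)h .
\end{align*}
This expression is linear in $z$, and $\cR(0)=0$.

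\begin{proposition}\label{prop:nonlin}
Let $T\le T_0$, and let $r$ be as in Lemma~\ref{lem:coeff}.
\begin{enumerate}
\item There is $C_1$, independent of $T$, such that for $\|\bar z\|_{\W_T},\|\bar z'\|_{\W_T}\le r$
\[
\|\cR(\bar z)-\cR(\bar z')\|_{\mathcal L(\E_T,\F_T)}\le C_1\|\bar z-\bar z'\|_{\W_T}.
\]
\item Let $h\in\HH_T$ with $\|(0,h)\|_{\W_T}\le r$. Then $(v,\varphi,h)$ is part of a strong solution if and only if $z=(u,h,\eta)$ belongs to $\E_T$ and
\begin{equation}\label{eq:fix}
z=\cS\big(\sx,\,b+\cR(z)z\big),
\end{equation}
where $\sx=(u_0,h_0)$ corresponds to $(v_0,h_0)$ under \eqref{eq:new}. The pressure is uniquely determined.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By causality and the isometry $\W_T\to\W_1$ we may take $T=1$. Every term of $\cR(\bar z)z$ is multilinear in $z$, $\bar u$ and the quantities of Lemma~\ref{lem:coeff}. So it suffices to check that these multilinear maps are bounded into $\F_1$.

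Lemma~\ref{lem:prod} gives $\tilde v\in\Y_1$ and $\mathsf S,F\in\Z_1$. We have $f\in L_2(L_2)$ because $\nabla\tilde v\in L_\infty(L_2)$, $M\bar u-\partial_t\Theta\in L_2(L_\infty)$, and $\nabla M$ is bounded. The coefficients in $g_1$ and $g_2$ lie in $C(C^1)$, and $C^1$-functions multiply $X_0$ and $W^1_p$. The term $g_3$ is covered by Lemma~\ref{lem:coeff}.

(2) The regularity classes and the constraints in $\E_T$ correspond to those of a strong solution by \eqref{eq:chain}, \eqref{eq:piola} and Lemma~\ref{lem:prod}. Testing \eqref{eq:1}--\eqref{eq:2} with $\zeta\in\cV$ gives
\begin{equation}\label{eq:weakform}
(\partial_tv+v\cdot\nabla v,\zeta)+(2\mu Dv,\nabla\zeta)=\sigma\int_{\Gamma(t)}H\,\zeta\cdot\nu_\Gamma .
\end{equation}
Conversely, suppose that \eqref{eq:weakform} holds. By de Rham's theorem there is a unique $\pi\in L_2(L_2(\Omega))$ with mean zero such that \eqref{eq:weakform} holds for all $\zeta\in H^1_0(\Omega)$ when $2\mu Dv$ is replaced by $\mathsf T$. Then $\nabla\pi=\mu\Delta v-\partial_tv-v\cdot\nabla v$ in each phase, which is square integrable in space and time. Integration by parts now gives \eqref{eq:2}.

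In \eqref{eq:weakform} write $\zeta\circ\Theta=M\psi$, where $\psi$ runs through $\cV$. By \eqref{eq:4} and $JGM=I$, the right-hand side equals
\[
\int_{\Omega^+(t)}\nabla\varphi\cdot\zeta=\int_{\Omega^+}JG^\top\nabla\eta\cdot M\psi=\int_{\Omega^+}\nabla\eta\cdot\psi .
\]
By \eqref{eq:chain}, the left-hand side equals
\[
\big(J(\partial_t\tilde v+\nabla\tilde v\,G(Mu-\partial_t\Theta)),M\psi\big)+\big(\mathsf S,\nabla(M\psi)\big),
\]
and $(\mathsf S,\nabla(M\psi))=(M^\top\mathsf S,\nabla\psi)+(\mathsf S:\nabla M,\psi)$. This is \eqref{eq:L1} with the stated $f$ and $F$.

On $\Sigma$ we have $\nu_\Gamma\circ\Theta=G^\top\nu/|G^\top\nu|$ and $\partial_t\Theta=(\partial_th)\nu$. After multiplication by $J|G^\top\nu|$, equation \eqref{eq:5} therefore reads
\[
(J\,\nu\cdot G\nu)\,\partial_th-u\cdot\nu+m\Jump{A\nabla\eta}\cdot\nu=0,
\]
which is \eqref{eq:L2}. Equation \eqref{eq:3} becomes $\Div(A\nabla\eta)=0$, which is \eqref{eq:L3}. Finally, \eqref{eq:curv} turns \eqref{eq:4} into \eqref{eq:L4} with right-hand side $\sigma(H_0-\overline H)+g_3$.
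\end{proof}

\section{Local Well-Posedness}\label{sec:local}

Decrease $r$ so that $C_0C_1r\le\frac14$, and let $T\le T_0$. For $z,z'\in\E_T$ with $\W_T$-norms at most $r$, Proposition~\ref{prop:nonlin} gives
\begin{equation}\label{eq:key}
\|\cR(z)z-\cR(z')z'\|_{\F_T}\le C_1\big(\|z\|_{\W_T}\|z-z'\|_{\E_T}+\|z-z'\|_{\W_T}\|z'\|_{\E_T}\big).
\end{equation}
Let $\Psi(z)$ denote the right-hand side of \eqref{eq:fix}. If in addition $h(0)=h'(0)$, then Lemma~\ref{lem:weak} yields
\begin{equation}\label{eq:contr}
\|\Psi(z)-\Psi(z')\|_{\E_T}\le\big(\tfrac14+C_0C_1C_2T^\alpha\|z'\|_{\E_T}\big)\|z-z'\|_{\E_T}.
\end{equation}

\emph{Existence.} Let $\sx=(u_0,h_0)\in\cX$ and $K=2C_0(\|\sx\|_\cX+\|b\|_{\F_1})$. Suppose that
\begin{equation}\label{eq:small}
\|h_0\|_{X_*}\le r/4,\qquad C_2T^\alpha K\le r/4 .
\end{equation}
The set $\{z\in\E_T:\|z\|_{\E_T}\le K,\ h(0)=h_0\}$ is closed and contains $\cS(\sx,b)$. On this set $\|z\|_{\W_T}\le r/2$ by Lemma~\ref{lem:weak}. Hence $\|\Psi(z)\|_{\E_T}\le K/2+K/4$, so $\Psi$ maps the set into itself. The factor in \eqref{eq:contr} is less than $\frac12$. Thus \eqref{eq:fix} has a solution with
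\begin{equation}\label{eq:bound}
\|z\|_{\E_T}\le K,\qquad\|z\|_{\W_T}\le r/2 .
\end{equation}

\emph{Uniqueness.} We claim that a strong solution with $\sup_t\|h(t)\|_{X_*}<r$ coincides with every strong solution that has the same data. Otherwise there is a last time up to which the velocities and height functions agree, and we shift this time to $0$. Both height functions are continuous in $X_*$. So on a short interval $[0,\tau]$ both solutions can be transformed, and the resulting $z,z'\in\E_\tau$ have $\W_\tau$-norms at most $r$. Both are fixed points of the same map $\Psi$. The norm $\|z'\|_{\E_\tau}$ does not increase as $\tau$ decreases. Hence \eqref{eq:contr} gives $z=z'$ on $[0,\tau]$ for small $\tau$, a contradiction. The potential and the pressure are determined by $(v,h)$.

Taking $\delta=r/4$ and recalling that $\|u_0\|_{H^1}\le C\|v_0\|_{H^1}$, we arrive at the following theorem. It contains \cite[Theorem 4.1]{AW}, because $X_\gamma\hookrightarrow X_*$.

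\begin{theorem}\label{thm:local}
Let $n=2,3$ and $3<p\le2(n+2)/n$. There is $\delta>0$, and for every $R>0$ there is $T>0$, such that \eqref{eq:1}--\eqref{eq:7} has a unique strong solution on $[0,T]$ whenever $v_0\in\cV$ and $h_0\in W^{4-4/p}_p(\Sigma)$ satisfy
\[
\|h_0\|_{W^{3-1/p}_p(\Sigma)}\le\delta,\qquad\|v_0\|_{H^1(\Omega)}+\|h_0\|_{W^{4-4/p}_p(\Sigma)}\le R .
\]
\end{theorem}

\section{Qualitative Behavior}\label{sec:stab}

From now on $\Omega^+\Subset\Omega$ is a ball of radius $\varrho$, and $T=T_0$. Then $b=0$ and $\cA=\Delta_\Sigma+(n-1)/\varrho^2$. Let
\[
N=\{(0,c_0+c\cdot\nu):c_0\in\R,\ c\in\R^n\}\subset\cX .
\]
For $\sx\in\cX$ let $L\sx\in\cX$ be the value of $(u,h)$ at time $T_0$, where $(u,h,\eta)=\cS(\sx,0)$.

\begin{proposition}\label{prop:decay}
The operator $L$ is the identity on $N$, and the induced operator on $\cX/N$ has spectral radius less than one.
\end{proposition}

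\begin{proof}
The eigenvalues of $-\Delta_\Sigma$ are $\ell(\ell+n-2)/\varrho^2$, $\ell=0,1,\dots$, and the functions $c\cdot\nu$ form the eigenspace for $\ell=1$. This has two consequences. First, $\cA h$ is constant if and only if $(0,h)\in N$. For such $h$ the triple $(0,h,\sigma\cA h)$ is a stationary solution, so $L$ is the identity on $N$. Second, let $h^\circ$ be $h$ minus its mean value. Then the quadratic form
\[
Q(u,h)=\|u\|^2-\sigma\int_\Sigma h^\circ\cA h^\circ
\]
is nonnegative and vanishes exactly on $N$. It therefore defines a positive definite form on $\cX/N$.

\emph{$L$ is compact.} If $z=\cS(\sx,0)$, then $tz=\cS(0,(u,0,h,0,0))$. Hence
\[
T_0\|L\sx\|_\cX\le C\big(\|u\|_{L_2(L_2)}+\|h\|_{L_p(X_0)}\big).
\]
As $\sx$ ranges over a bounded set, $(u,h)$ is bounded in $C(\cX)\cap H^1(L_2(\Omega)\times X_0)$. By the Arzel\`a-Ascoli theorem it is then precompact in $C(L_2(\Omega)\times X_0)$. The estimate, applied to differences, proves compactness.

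\emph{$L$ decreases $Q$.} The functions $u\cdot\nu$ and $\Jump{\partial_\nu\eta}$ have mean zero on $\Sigma$, and so does $\partial_th$ by \eqref{eq:L2}. Green's formula and \eqref{eq:L2}--\eqref{eq:L4} give
\[
\int_{\Omega^+}\nabla\eta\cdot u=\int_\Sigma\eta\,\big(\partial_th+m\Jump{\partial_\nu\eta}\big)
=\frac\sigma2\frac{d}{dt}\int_\Sigma h^\circ\cA h^\circ-m\|\nabla\eta\|^2 .
\]
Taking $\psi=u$ in \eqref{eq:L1}, we obtain
\[
Q(L\sx)+2\int_0^{T_0}\big(\fa(u,u)+m\|\nabla\eta\|^2\big)\,dt=Q(\sx).
\]
If the integral vanishes, then $u=0$ and $\cA h$ is constant on $\Sigma$ for almost all $t$, so $\sx\in N$ by continuity. Thus $Q(L\sx)<Q(\sx)$ for $\sx\notin N$.

Now let $\lambda\ne0$ lie in the spectrum of $L$ on the complexification of $\cX/N$. By compactness it has an eigenvector $\sx_1+i\sx_2$, and
\[
|\lambda|^2\big(Q(\sx_1)+Q(\sx_2)\big)=Q(L\sx_1)+Q(L\sx_2)<Q(\sx_1)+Q(\sx_2).
\]
Hence $|\lambda|<1$. Since the spectrum is compact, the assertion follows.
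\end{proof}

We can now prove the main theorem, which contains \cite[Theorem 5.2]{AW}.

\begin{theorem}\label{thm:stab}
Let $n=2,3$ and $3<p\le2(n+2)/n$, and let $\Sigma$ bound a ball $\Omega^+\Subset\Omega$. There are $\delta,\omega,C>0$ with the following property. If $v_0\in\cV$ and
\[
\|v_0\|_{H^1(\Omega)}+\|h_0\|_{W^{4-4/p}_p(\Sigma)}=:d\le\delta,
\]
then \eqref{eq:1}--\eqref{eq:7} has a unique global strong solution. Moreover, there is $h_\infty\in C^\infty(\Sigma)$ with $\|h_\infty\|_{W^{4-4/p}_p(\Sigma)}\le Cd$ such that $\Gamma_{h_\infty}$ is a sphere in $\Omega$ and
\[
\|v(t)\|_{H^1(\Omega)}+\|h(t)-h_\infty\|_{W^{4-4/p}_p(\Sigma)}\le Ce^{-\omega t}d\qquad\text{for all }t\ge0 .
\]
In particular, the equilibrium $(0,\Sigma)$ is stable.
\end{theorem}

\begin{proof}
In this proof $|\cdot|$ denotes the norm of $\cX$ when applied to its elements.

\emph{The time map.} Since $b=0$, condition \eqref{eq:small} holds with $T=T_0$ for all small $\sx\in\cX$. Let $z[\sx]$ be the solution of \eqref{eq:fix}, and let $\Phi(\sx)$ be the value of $(u,h)$ at time $T_0$. By \eqref{eq:bound} we have $\|z[\sx]\|_{\E_{T_0}}\le2C_0|\sx|$. So \eqref{eq:key} and Lemma~\ref{lem:weak} give
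\[
\|z[\sx]-z[\sx']-\cS(\sx-\sx',0)\|_{\E_{T_0}}\le C(|\sx|+|\sx'|)\,\|z[\sx]-z[\sx']\|_{\E_{T_0}} .
\]
For small $\sx,\sx'$ this implies
\begin{equation}\label{eq:lip}
\|z[\sx]-z[\sx']\|_{\E_{T_0}}\le2C_0|\sx-\sx'| ,
\end{equation}
and then, by \eqref{eq:emb}, the case $k=1$ of
\begin{equation}\label{eq:diff}
|\Phi^k(\sx)-\Phi^k(\sx')-L^k(\sx-\sx')|\le C_k'(|\sx|+|\sx'|)\,|\sx-\sx'| .
\end{equation}
By induction, \eqref{eq:diff} holds for every $k$ in a neighborhood of $0$ that depends on $k$. Using Proposition~\ref{prop:decay}, we fix $k$ such that $L^k$ has norm at most $\frac14$ on $\cX/N$.

\emph{The equilibria.} As in \cite{ES}, for small $\sy=(0,c_0+c\cdot\nu)\in N$ put
\[
e(\sy)=\Big(0,\ c\cdot\nu-\varrho+\sqrt{(\varrho+c_0)^2-|c|^2+(c\cdot\nu)^2}\Big).
\]
The second entry is the height function of the sphere of radius $\varrho+c_0$ whose center is shifted by $c$. A sphere at rest is a stationary solution, so $\Phi(e(\sy))=e(\sy)$ by uniqueness. The map $e$ is smooth, $e(0)=0$, and its derivative at $0$ is the inclusion of $N$. Therefore
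\begin{equation}\label{eq:e}
|e(\sy+\sy')-e(\sy)-\sy'|\le C(|\sy|+|\sy'|)\,|\sy'| .
\end{equation}

\emph{One step.} Let $\sx\in\cX$ and $\sy\in N$ be small, and let $s=|\sx-e(\sy)|$. By the choice of $k$ there is $\sy'\in N$ with $|L^k(\sx-e(\sy))-\sy'|\le s/4$. Then $|\sy'|\le\kappa s$, where $\kappa=\|L^k\|_{\mathcal L(\cX)}+1$. Adding this estimate to \eqref{eq:diff} with $\sx'=e(\sy)$ and to \eqref{eq:e}, we get
\begin{equation}\label{eq:step}
|\Phi^k(\sx)-e(\sy+\sy')|\le\tfrac14s+C(|\sx|+|\sy|)\,s\le\tfrac12s ,
\end{equation}
provided that $|\sx|+|\sy|\le\eps_0$ for a suitable fixed $\eps_0>0$.

\emph{Iteration.} Start from $\sx_0=(u_0,h_0)$ and $\sy_0=0$, so that $|\sx_0|\le Cd$. Define $\sx_{j+1}=\Phi^k(\sx_j)$ and $\sy_{j+1}=\sy_j+\sy_j'$ by the step above. As long as \eqref{eq:step} applies,
\[
|\sx_j-e(\sy_j)|\le2^{-j}|\sx_0|,\qquad|\sy_{j+1}-\sy_j|\le\kappa2^{-j}|\sx_0| .
\]
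Hence $|\sx_j|+|\sy_j|\le Cd$ with $C$ independent of $j$. If $\delta$ is small, this is at most $\eps_0$, and the iteration never stops. So $\sy_j$ converges to some $\sy_\infty$, with $|\sy_\infty|\le Cd$ and $|\sx_j-e(\sy_\infty)|\le C2^{-j}d$.

The local solutions fit together to form a global strong solution, since the change of variables at time $t$ depends only on $h(t)$. This solution is unique by Section~\ref{sec:local}. Applying \eqref{eq:lip} and \eqref{eq:emb} at most $k$ times gives
\[
|(u,h)(t)-e(\sy_\infty)|\le C2^{-j}d\qquad\text{for }jkT_0\le t\le(j+1)kT_0 .
\]
Since $\|v(t)\|_{H^1}\le C\|u(t)\|_{H^1}$, the theorem follows with $(0,h_\infty)=e(\sy_\infty)$ and $\omega=(\log2)/(kT_0)$.
\end{proof}

\appendix
\section{Maximal Regularity for the Stokes System}

We use the classical estimate of Cattabriga, see \cite[Section IV.6]{Ga}. In a bounded $C^2$-domain, a weak solution of the one-phase Stokes system with force in $L_2$ and boundary values in $H^{3/2}$ belongs to $H^2$, with the corresponding bound.

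\begin{theorem}\label{thm:stokes}
Let $T\le1$, $u_0\in\cV$, $f\in L_2(0,T;L_2(\Omega))$ and $F\in\Z_T$. There is a unique solenoidal $u\in\Y_T$ with $u(0)=u_0$ such that
\[
(\partial_tu,\psi)+\fa(u,\psi)=(f,\psi)+(F,\nabla\psi)\qquad\text{for all }\psi\in\cV\text{ and almost all }t .
\]
It depends continuously on the data.
\end{theorem}

The stationary estimate behind this theorem is known, see Shibata and Shimizu~\cite{SS}. We include a proof by Nirenberg's method of tangential differences.

\begin{lemma}\label{lem:ell}
If $u\in\cV$ satisfies $\fa(u,\psi)=l(\psi):=(f,\psi)+(F,\nabla\psi)$ for all $\psi\in\cV$, then $\|u\|_{H^2(\OS)}\le CK$, where $K=\|f\|+\|F\|_{H^1(\OS)}$.
\end{lemma}

\begin{proof}
Coercivity gives $\|u\|_{H^1}\le CK$. Let $\Xi_s$, $|s|\le1$, be the flow of a vector field in $C_0^\infty(\Omega)$ that is tangent to $\Sigma$. By \eqref{eq:piola} the operators
\[
U_s\psi=\det(\nabla\Xi_s)\,(\nabla\Xi_s)^{-1}\,\psi\circ\Xi_s
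\]
map $\cV$ into itself, and $\|U_s\psi-\psi\circ\Xi_s\|_{H^1}\le C|s|\|\psi\|_{H^1}$. The flow preserves $\Omega^\pm$. Hence $\mu\circ\Xi_s=\mu$ and $\|F\circ\Xi_s-F\|\le C|s|K$. Changing variables, we find
\[
|\fa(U_su,\psi)-\fa(u,U_{-s}\psi)|+|l(U_{-s}\psi)-l(\psi)|\le C|s|K\|\psi\|_{H^1},
\]
and so $|\fa(U_su-u,\psi)|\le C|s|K\|\psi\|_{H^1}$. The choice $\psi=U_su-u$ leads to $\|u\circ\Xi_s-u\|_{H^1}\le C|s|K$.

Take traces, let $s\to0$, and use finitely many fields that span the tangent spaces of $\Sigma$. This gives $\|u\|_{H^{3/2}(\Sigma)}\le CK$. Now apply Cattabriga's estimate, with force $f-\Div F$, in each component of $\OS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stokes}]
Uniqueness follows by taking $\psi=u$. For existence we first show that
\begin{equation}\label{eq:interp}
\|F\|^2\le C\|F\|_{H^{-1}}\|F\|_{H^1}\qquad\text{for }F\in H^1(\OS),
\end{equation}
where both norms on the right are taken on $\OS$. Let $\chi=\min\{1,\dist(\cdot,\Sigma\cup\partial\Omega)/\eps\}$. The integral of $|F|^2$ over the strip $\{\chi<1\}$ is at most $C\eps\||F|^2\|_{W^1_1(\OS)}$. Therefore
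\[
\|F\|^2=(F,\chi F)+(F,(1-\chi)F)\le C\|F\|_{H^{-1}}\big(\|F\|_{H^1}+\eps^{-1}\|F\|\big)+C\eps\|F\|\|F\|_{H^1}.
\]
Choosing $\eps$ as a small multiple of $\|F\|/\|F\|_{H^1}$ proves \eqref{eq:interp}.

Extend $f$ and $F$ to $t\in\R$ by reflection and a cut-off, and take the Fourier transform in $t$. For almost every $\tau\in\R$ the Lax-Milgram lemma gives $\hat u=\hat u(\tau)$ in the complexification of $\cV$ with
\[
i\tau(\hat u,\psi)+\fa(\hat u,\psi)=(\hat f,\psi)+(\hat F,\nabla\psi)\qquad\text{for all }\psi .
\]
Put $\lambda=1+|\tau|$ and $\psi=\hat u$. Taking real and imaginary parts yields
\[
\lambda\|\hat u\|^2+\|\nabla\hat u\|^2\le C\big(\|\hat f\|\|\hat u\|+\|\hat F\|\|\nabla\hat u\|\big),
\]
and hence $\lambda^2\|\hat u\|^2\le C(\|\hat f\|^2+\lambda\|\hat F\|^2)$. We combine this with \eqref{eq:interp} and with Lemma~\ref{lem:ell} for the force $\hat f-i\tau\hat u$:
\[
\lambda^2\|\hat u\|^2+\|\hat u\|^2_{H^2(\OS)}\le C\big(\|\hat f\|^2+\lambda^2\|\hat F\|^2_{H^{-1}}+\|\hat F\|^2_{H^1}\big).
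\]
By Plancherel's theorem the equation has a solution $u_1$ in
\[
H^1(\R;L_2(\Omega))\cap L_2(\R;H^2(\OS)\cap\cV)\hookrightarrow C_b(\R;\cV),
\]
bounded by the data.

It remains to correct the initial value. Let $A_S$ be the self-adjoint operator associated with $\fa$ in the $L_2$-closure of $\cV$. Its form domain is $\cV$, and its domain embeds into $H^2(\OS)$ by Lemma~\ref{lem:ell}. By the spectral theorem, $w\mapsto e^{-tA_S}w$ is therefore bounded from $\cV$ to $\Y_T$. The function $u=u_1+e^{-tA_S}(u_0-u_1(0))$ is the required solution.
\end{proof}

\end{document}
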